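\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Cp}{{\mathbb C_p}}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\frD}{\mathfrak D}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Khat}{\widehat K_\infty}
\newcommand{\e}{\mathbf e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\title{The failure of Rubin's sign decomposition in higher dimensional towers of $p$-adic fields}
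\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K/F$ be a quadratic extension of $p$-adic fields and let $\psi$ be a conjugate symplectic self-dual de Rham character of $G_K$. For $F=\Qp$, Rubin's conjecture and its generalizations, now theorems, split the anticyclotomic Iwasawa cohomology of $\psi$ into two signed submodules. These interpolate the Bloch--Kato subgroups at the twists of root number $+1$ and $-1$. We settle the corresponding question for every $F\neq\Qp$ and all Hodge--Tate weights, assuming that $p$ is odd or that $K/F$ is unramified: both signed submodules are zero. This follows from a result on arbitrary de Rham representations in towers whose inertia group has dimension at least two. In such a $p$-adic Lie tower we also show that each of Kobayashi's plus and minus groups of an abelian variety generates the whole Kummer image.
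\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime, $K$ a finite extension of $\Qp$ and $K_\infty/K$ an infinite Galois extension. Let $V$ be a de Rham representation of $G_K$ with a stable $\Zp$-lattice $T$. We put
\[
\HIw(K_\infty,T):=\varprojlim_L H^1(L,T),
\]
where $L$ runs through the finite Galois extensions of $K$ in $K_\infty$. If $x=(x_L)_L$ belongs to this module and $\chi$ is a one-dimensional character of $\Gal(L/K)$, then
\[
x_\chi:=\sum_{\gamma\in\Gal(L/K)}\chi(\gamma)\gamma x_L\in H^1(L,V)\otimes_\Qp\Qpbar
\]
is the restriction of the specialization of $x$ in $H^1(K,V\otimes\chi)$. We write $x_\chi\in H^1_f$ (resp.\ $x_\chi\in H^1_g$) if it lies in the corresponding Bloch--Kato subspace. These conditions do not depend on $L$.

We are mainly interested in the following situation. Let $K$ be a quadratic extension of a $p$-adic field $F$ and let $K_\infty/K$ be the anticyclotomic extension. Its Galois group $\Gamma\cong\Z_p^{[F:\Qp]}$ is the quotient of $K^\times/F^\times$ by its torsion subgroup. Let $\oo$ be the ring of integers of a finite extension of $\Qp$ and let $\psi\colon G_K\to\oo^\times$ be a de Rham character which is conjugate symplectic self-dual, that is, $\det\Ind_{K/F}\psi$ is the cyclotomic character. The finite order characters $\chi$ of $\Gamma$ fall into two sets $\Xi^+$ and $\Xi^-$ according to the root number of $\psi\chi$ (see Section \ref{sec root}). The $\oo[[\Gamma]]$-module $M:=\HIw(K_\infty,\oo(\psi))$ has rank $2[F:\Qp]$, and its signed submodules are
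\[
M^\pm:=\{x\in M\mid x_\chi\in H^1_f\text{ for all }\chi\in\Xi^\mp\}.
\]

For $F=\Qp$, $K/F$ unramified and $\psi$ the Lubin--Tate character attached to $-p$, Rubin \cite{Rubin} conjectured, in the language of local units, that
\begin{equation}\label{rubin}
M=M^+\oplus M^-.
\end{equation}
This was proved by Burungale, Kobayashi and Ota \cite{BKO} for $p\ge5$. Together with Nakamura they extended it in \cite{BKNO} to odd $p$, to more general $\psi$ and to ramified $K/\Qp$. The prime $2$ is treated by Burungale and Kezuka in \cite{BuKe}. All these results require $F=\Qp$. To develop a signed Iwasawa theory for a CM field at a non-split prime of higher degree one would need (\ref{rubin}) for larger $F$. To our knowledge it was not known whether this holds. We will show:

\begin{thm}\label{thm rubin}
Let $F\neq\Qp$ and assume that $p$ is odd or that $K/F$ is unramified. Then for every conjugate symplectic self-dual de Rham character $\psi$ of $G_K$ we have
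\[
M^+=M^-=0.
\]
\end{thm}

\begin{remarks}
\begin{enumerate}[(a)]
\item Thus no non-zero submodule of $M$ specializes into the Bloch--Kato subgroups at all twists of a given sign. In particular, (\ref{rubin}) cannot be repaired by inverting $p$ or any other non-zero element of $\oo[[\Gamma]]$.
\item By induction to $G_\Qp$ one obtains symplectic self-dual families of every even rank $\ge4$ for which the local sign decomposition, proved in \cite{BKNO} in rank two, has no analogue.
\item We do not treat ramified extensions $K/F$ for $p=2$. The assumption enters only through the root numbers in Lemma \ref{root numbers}.
\end{enumerate}
\end{remarks}

Self-duality plays no role in the underlying result. Let $V^+$ be the largest subrepresentation of $V$ whose Hodge--Tate weights are all $\ge1$ and put $T^+:=T\cap V^+$. We write $a(\chi)$ for the conductor exponent of $\chi$.

\begin{thm}\label{thm abelian}
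Let $K_\infty/K$ be a $\Z_p^d$-extension whose inertia group has rank at least $2$. Let $V$ be any de Rham representation and let $x\in\HIw(K_\infty,T)$. Assume that there are finite order characters $\chi$ of $\Gal(K_\infty/K)$ of arbitrarily large conductor such that
\[
x_{\chi\eta}\in H^1_g\quad\text{for all finite order characters $\eta$ of $\Gal(K_\infty/K)$ with }a(\eta)<a(\chi).
\]
Then $x$ lies in the image of $\HIw(K_\infty,T^+)$.
\end{thm}

In the non-abelian setting we let $G=\Gal(K_\infty/K)$ be a $p$-adic Lie group, fix an open normal uniform subgroup $G_0$ and write $K_n$ for the fixed field of $G_n:=G_0^{p^n}$.

\begin{thm}\label{thm lie}
Assume that the inertia subgroup of $G$ has dimension at least $2$. Let $V$ be any de Rham representation and let $x\in\HIw(K_\infty,T)$. Assume that for infinitely many $n$ the image of $x$ in $H^1(K_n,V)/H^1_g(K_n,V)$ is fixed by $\Gal(K_n/K_{n-1})$. Then $x$ lies in the image of $\HIw(K_\infty,T^+)$.
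\end{thm}

For an abelian variety $A/K$ there is a version in terms of points. Following Kobayashi \cite{Kobayashi} we define $A^+(K_n)$ (resp.\ $A^-(K_n)$) to be the group of all $P\in A(K_n)$ such that $\Tr_{K_n/K_{m+1}}P\in A(K_m)$ for all even (resp.\ odd) $m$ with $0\le m<n$. Let $A^\pm(K_\infty)$ be the union of these groups.

\begin{thm}\label{thm geom}
Assume that the inertia subgroup of $G$ has dimension at least $2$ and let $A/K$ be an abelian variety with arbitrary reduction. Then for each sign the map
\[
A^\pm(K_\infty)\otimes\Qp/\Zp\longrightarrow A(K_\infty)\otimes\Qp/\Zp
\]
is surjective.
\end{thm}

\begin{remarks}
\begin{enumerate}[(a)]
\item Theorem \ref{thm geom} applies to the completions of the $\Z_p^2$-extension of an imaginary quadratic field in which $p$ does not split. Over this extension the plus and minus Selmer groups defined by Kobayashi's trace conditions are therefore both equal to the classical Selmer group. The signed Selmer groups of Lei and Zerbes \cite{LZ} are defined differently and we make no assertion about them.
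\item The bound on the dimension is sharp. For one-dimensional inertia groups Rubin's modules $M^\pm\ne0$ contradict the conclusions of Theorems \ref{thm abelian} and \ref{thm lie}, and the results of \cite{Kobayashi} contradict that of Theorem \ref{thm geom}.
\end{enumerate}
\end{remarks}

The closest earlier results concern universal norms, that is, classes with $x_L\in H^1_g(L,V)$ for \emph{all} $L$. These were determined by Coates and Greenberg \cite{CG} for abelian varieties over deeply ramified fields, by Berger \cite{Berger}, following Perrin-Riou, in the cyclotomic tower, and by Ponsinet \cite{Po1} over deeply ramified fields when the Hodge--Tate weights of $V$ are non-negative. In \cite{Po2} Ponsinet related the case of general weights to the density of $K_\infty$ in the invariants of $\BdR^+/\mathrm{Fil}^k$, a question studied by Iovita and Zaharescu \cite{IZ}. We adopt this passage from density to cohomology. Our main new ingredient is Theorem \ref{density}, by which an arbitrarily sparse family of eigenspaces in $K_\infty$ already spans a dense subspace. For $k=1$ this is a refinement of the known fact that Tate's normalized traces are unbounded in Lubin--Tate towers of dimension $>1$ (cf.\ \cite{Fourquaux}).

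\medskip

{\bf Notations:} The valuation $v$ of $\Cp$ is normalized by $v(p)=1$ and $|y|=p^{-v(y)}$. The cyclotomic character has Hodge--Tate weight $1$. For a finite extension $L/\Qp$ we write $\oo_L$, $\p_L$, $e_L$ and $U_L^j$ for the ring of integers, its maximal ideal, the absolute ramification index and the higher unit groups. The ring of integers of the maximal unramified subfield of $L$ is denoted by $W_L$, and $\frD$ denotes the different.

We fix a primitive $p$-th root of unity $\zeta$ and put $E:=\Qp(\zeta)$, $R:=\Zp[\zeta]$ and $\lambda:=\zeta^{-1}-1$. These are coefficients, with trivial Galois action. For a normed $\Qp$-space $Y$ we give $Y_E:=Y\otimes_\Qp E$ the norm $\|\sum_{j=0}^{p-2}y_j\otimes\lambda^j\|=\max_j\|y_j\||\lambda|^j$. Linear maps are extended $E$-linearly without change of notation.

Finally, $\theta\colon\Ainf\to\oo_{\Cp}$ is Fontaine's map, $\xi$ is a generator of its kernel $J$, and
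\[
B_k:=\BdR^+/\mathrm{Fil}^k=(\Ainf/J^k)[1/p]
\]
is viewed as a Banach space with unit ball $\Ainf/J^k$. It contains $\Qpbar$. We identify $(J^i/J^{i+1})[1/p]$ with $\Cp(i)$.

\subsection{Plan of the manuscript}

In Section \ref{sec steps} we formulate a hypothesis (R) on a sequence of cyclic steps of degree $p$ in $K_\infty$. It provides eigenvectors which are close to $1$. In Section \ref{sec BdR} we show that the leading coefficient in $B_k$ of a highly ramified algebraic number is asymptotically given by a power of a derivation, and that this derivation can be inverted on the eigenspaces. These two facts yield the density theorem of Section \ref{sec density}, from which we derive a criterion for Iwasawa classes. Sections \ref{sec diff} and \ref{sec root} contain the computations of differents and root numbers which are needed to apply the criterion. The theorems are proved in Section \ref{sec proofs}.

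\section{Cyclic steps of degree $p$}\label{sec steps}

Let $\sigma$ be an automorphism of order $p$ of a finite extension $L/\Qp$, with fixed field $L'$. We put $\delta(\sigma):=v(\frD_{L/L'})$. If $L/L'$ is ramified with lower break $t$ and $\varpi$ is a uniformizer of $L$, then by \cite[Ch.~IV]{Serre}
\begin{equation}\label{break}
\delta(\sigma)=(p-1)v(\sigma\varpi-\varpi)=\frac{(p-1)(t+1)}{e_L},\qquad v(\sigma y-y)\ge v(y)+\frac t{e_L}\quad(y\in L).
\end{equation}

Let $K_\infty/K$ be a Galois extension. Until the end of Section \ref{sec density} we fix finite Galois extensions $L_n/K$ in $K_\infty$, for $n\ge1$, and elements $\sigma_n\in\Gal(L_n/K)$ of order $p$ with fixed fields $L_n'$. We assume the following.

\bigskip

\noindent{\bf Hypothesis (R):} Each element of $K_\infty$ lies in $L_n'$ for almost all $n$, and there is $\alpha>0$ such that $\alpha\le\delta(\sigma_n)\le1-\alpha$ for all $n$.

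\bigskip

\noindent We choose uniformizers $\varpi_n$ of $L_n$ and set
\[
H:=\Gal(\Qpbar/K_\infty),\qquad X_n:=\{z\in(L_n)_E\mid\sigma_nz=\zeta z\}.
\]
Note that $X_n$ is an $(L_n')_E$-module which is killed by $\Tr_{L_n/L_n'}$.

If $L_m\subseteq L_n'$, then $v(\frD_{L_n/\Qp})\ge v(\frD_{L_m/\Qp})+\alpha$. Hence $v(\frD_{L_n/\Qp})\to\infty$. Since $v(\frD_{L/\Qp})\le1+v(e_L)$, also $e_{L_n}\to\infty$. In particular, $K_\infty$ is deeply ramified in the sense of \cite[Sec.~2]{CG}, or equivalently its completion $\Khat$ is perfectoid. By the theory of Tate and Sen for such fields (see \cite[Ch.~7]{FF}) there is a non-zero element $w\in\Cp(1)^H$, which we fix, and for all $i\ge0$
\begin{equation}\label{tatesen}
\Cp(i)^H=\Khat w^i,\qquad H^1(H,\Cp(i))=0.
\end{equation}

The upper bound in (R) is used only in the next lemma.

\begin{lemma}\label{eigenvector}
There is $\rho<1$ such that for almost all $n$ the space $X_n$ contains an element $u_n$ with $\|u_n-1\|\le\rho$.
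\end{lemma}

\begin{proof}
We drop the index $n$ and write $\delta=\delta(\sigma)$. The trace maps $\frD_{L/L'}^{-1}$ onto $\oo_{L'}$, so there is $z\in L$ with $\Tr_{L/L'}z=1$ and $v(z)\ge-\delta$. We put
\[
u:=\sum_{i=0}^{p-1}\zeta^{-i}\sigma^iz=\sum_{j=0}^{p-1}\lambda^jQ_j(\sigma)z,\qquad Q_j(Y):=\sum_{i=0}^{p-1}\binom ijY^i.
\]
Then $\sigma u=\zeta u$ and the term with $j=0$ equals $1$. The polynomial $Q_j$ is $Y^j$ times the $j$-th divided derivative of $Q_0$, and $Q_0\equiv(Y-1)^{p-1}\pmod p$. Hence $Q_j$ lies in the ideal $(p,(Y-1)^{p-1-j})$ of $\Z[Y]$. From (\ref{break}) and $\delta<1$ we obtain
\[
v(Q_j(\sigma)z)\ge-\delta+(p-1-j)\left(\frac\delta{p-1}-\frac1{e_L}\right)\ge-\frac{j\delta}{p-1}-\frac p{e_L}.
\]
Since $v(\lambda)=1/(p-1)$, each term with $j\ge1$ has norm at most $p^{-\alpha/(p-1)+p/e_L}$. The lemma follows because $e_{L_n}\to\infty$.
\end{proof}

The lower bound in (R) shows that an element of trace zero is controlled by its derivative.

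\begin{lemma}\label{poincare}
There is a constant $C$, independent of $n$, with the following property. If $f\in W_{L_n}[Y]$ has degree $<e_{L_n}$ and $g=f(\varpi_n)$ satisfies $\Tr_{L_n/L_n'}g=0$, then $|g|\le C|f'(\varpi_n)|$.
\end{lemma}

\begin{proof}
We drop the index $n$ and write $f=\sum_ia_iY^i$. The non-zero terms of $f'(\varpi)=\sum_iia_i\varpi^{i-1}$ have distinct valuations modulo $\Z$. Thus $v(ia_i)\ge v(f'(\varpi))-1$ for all $i$.

Put $h:=\sigma\varpi-\varpi$, so that $v(h)\ge\alpha/(p-1)$, and let $c:=\max_{j\ge1}(v(j)-j\alpha/(p-1))$. Since $v(\binom ij)\ge v(i)-v(j)$, we have $v((\varpi+h)^i-\varpi^i)\ge v(i)-c$. As $\sigma$ fixes $W_L$, this gives
\[
v(\sigma g-g)\ge v(f'(\varpi))-1-c.
\]
Finally $pg=\sum_{i=0}^{p-1}(g-\sigma^ig)$, whence $v(g)\ge v(\sigma g-g)-1$.
\end{proof}

\section{Highly ramified numbers in $B_k$}\label{sec BdR}

In this section we fix $k\ge2$. That the position of $\Qpbar$ in $B_k$ is governed by differentials is due to Fontaine and Colmez, see \cite{Colmez}. We need estimates which are uniform in the field and therefore give complete proofs.

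\subsection{Some preliminary results}

For $N\ge1$ we put $s:=\xi/p^N$ and
\[
A_N:=\sum_{i=0}^{k-1}s^i\Ainf\subseteq B_k.
\]
This is a $G_K$-stable subring in which $s$ is nilpotent.

\begin{lemma}\label{symbol}
The rule $\sum_ia_is^i\mapsto\sum_i\theta(a_i)\xi^i$, for $a_i\in\Ainf$, defines a $G_K$-equivariant ring homomorphism
\[
\iota_N\colon A_N\longrightarrow\bigoplus_{i=0}^{k-1}(J^i/J^{i+1})\otimes\Z/p^N\Z.
\]
\end{lemma}

\begin{proof}
Suppose that $\sum_ia_is^i=0$ in $B_k$. Then $\theta(a_0)=0$, so $a_0=\xi b_0=p^Nb_0s$ with $b_0\in\Ainf$. We absorb this in the next term and find $\theta(a_1+p^Nb_0)=0$. Continuing in this way we get $\theta(a_i)\in p^N\oo_{\Cp}$ for all $i<k$. Hence $\iota_N$ is well defined. It is clearly multiplicative, and it is equivariant because $\gamma s=(\gamma\xi/\xi)s$ with $\gamma\xi/\xi\in\Ainf$.
\end{proof}

\begin{lemma}\label{hensel}
Let $L/\Qp$ be finite with uniformizer $\varpi$, let $m:=\lceil v(\frD_{L/\Qp})\rceil$ and $N:=m+2$. Then $\oo_L\subseteq A_N$, and the component of degree one of $\iota_N(\varpi)$ is represented by $b\xi$ with $2\le v(b)<3$.
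\end{lemma}

\begin{proof}
Let $P=\sum_ia_iY^i$ be the Eisenstein polynomial of $\varpi$ over $W_L$ and let $P^{[j]}$ be its $j$-th divided derivative. The non-zero terms $ia_i\varpi^i$, $1\le i\le e_L$, of $\varpi P'(\varpi)$ have distinct valuations. Using $v(\binom ij)\ge v(i)-v(j)$ we obtain, for $j\ge1$,
\begin{equation}\label{Pj}
v(P^{[j]}(\varpi))\ge v(P'(\varpi))-v(j)-\frac{j-1}{e_L}\ge v(P'(\varpi))-2(j-1).
\end{equation}
Let $\tilde\varpi\in\Ainf$ be the Teichm\"uller lift of a compatible system of $p$-power roots of $\varpi$. Since $P$ is Eisenstein, $P(\tilde\varpi)$ generates $J$. We choose $\beta\in\Ainf$ with $\theta(\beta)P'(\varpi)=p^m$, so that $0\le v(\theta(\beta))<1$, and consider
\[
p^{-N}\beta P(\tilde\varpi+p^2Y)=\sum_jq_jY^j,\qquad q_j=p^{2(j-1)-m}\beta P^{[j]}(\tilde\varpi).
\]
By (\ref{Pj}) we have $p^mq_j\in p^m\Ainf+\xi\Ainf$ and hence $q_j\in A_N$ for $j\ge1$. Moreover $q_1\in1+sA_N$ and $q_0=\beta(P(\tilde\varpi)/\xi)s$. As $s$ is nilpotent, Hensel's lemma gives a root $y\in sA_N$, and $y\equiv-q_0\pmod{s^2A_N}$.

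Since $\beta$ is a unit in $B_k$, the element $\tilde\varpi+p^2y$ is the unique root of $P$ in $B_k$ which lifts $\varpi\in\Cp$. So it is the image of $\varpi$ in $B_k$. Both assertions follow, because $\oo_L=W_L[\varpi]$ and $W_L\subseteq\Ainf$.
\end{proof}

\subsection{Computation of the leading coefficient}

Let $N_n$ be the integer attached to $L_n$ by Lemma \ref{hensel}. Then $N_n\to\infty$. For $\gamma\in G_K$ we put $c_\gamma:=\gamma w/w$. By (\ref{tatesen}) this is a continuous function on $G_K$ with values in the units of $\oo_{\Khat}$, and it equals $1$ on $H$.

From now on $o(1)$ denotes a term which tends to zero for $n\to\infty$, \emph{uniformly} in the variables $g,h\in\oo_{L_n}$ and $\gamma\in G_K$. By the ultrametric inequality such errors do not accumulate in sums. By (R) and compactness we have
\begin{equation}\label{cgamma}
c_\gamma=1+o(1)\quad\text{for }\gamma\in G_{L_n'}.
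\end{equation}

\begin{lemma}\label{coefficients}
There are $\Qp$-linear maps $\partial_i\colon L_n\to L_n$, $0\le i<k$, with operator norms bounded independently of $n$, such that $\partial_0=\mathrm{id}$ and the following assertions hold.
\begin{enumerate}[(a)]
\item $\partial_i(gh)=\sum_{j=0}^i\partial_j(g)\partial_{i-j}(h)+o(1)$.
\item $\partial_i(\gamma g)=c_\gamma^i\,\gamma(\partial_ig)+o(1)$.
\item $p^{N_n(k-1)}g=\partial_{k-1}(g)w^{k-1}+o(1)$ in $B_k$.
\item For almost all $n$, $|\partial_1\varpi_n|$ is bounded below by a positive constant.
\item For each fixed $y\in\oo_{K_\infty}$ we have $\partial_1y\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=N_n$. For each $g$ in a $\Zp$-basis of $\oo_{L_n}$ we choose an expression $g=\sum_ia_is^i$ and define $\partial_ig\in\Cp$ by $\theta(a_i)\xi^i=\partial_i(g)w^i$. Extending linearly we obtain uniformly bounded maps $L_n\to\Cp$ such that $\sum_i\partial_i(g)w^i$ represents $\iota_N(g)$ for all $g\in\oo_{L_n}$.

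Now (a) and (b) follow from Lemma \ref{symbol}, and (d) from Lemma \ref{hensel}. For (c) we note that $p^{N(k-1)}g\equiv a_{k-1}\xi^{k-1}$ modulo $p^N\Ainf$. For (e) we write $y=\sum_ib_i(\xi/p^{N'})^i$ with $N'$ and $b_i\in\Ainf$ independent of $n$. In $A_N$ the coefficient of $s$ is then $p^{N-N'}b_1$.

It remains to arrange that the values lie in $L_n$. By (b) and (\ref{cgamma}) we have $\gamma(\partial_ig)=\partial_ig+o(1)$ for $\gamma\in G_{L_n}$. By the theorem of Ax \cite{Ax}, the distance of an element $z\in\Cp$ from a finite extension $L/\Qp$ is at most $p^{p/(p-1)^2}\sup_{\gamma\in G_L}|\gamma z-z|$. We may therefore change the values of $\partial_i$ on the basis by $o(1)$ so that they lie in $L_n$. This does not affect (a)--(e).
\end{proof}

We abbreviate $\partial:=\partial_1$.

\begin{lemma}\label{derivations}
Let $D\colon L_n\to L_n$ be $\Qp$-linear maps with $D(gh)=gDh+hDg+o(1)$. Then $D(f(\varpi_n))=f'(\varpi_n)D\varpi_n+o(1)$, uniformly in $f\in W_{L_n}[Y]$.
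\end{lemma}

\begin{proof}
Let $\tau\in W_{L_n}$ be a Teichm\"uller representative, so $\tau^q=\tau$ for a power $q>1$ of $p$. Then $(1-q\tau^{q-1})D\tau=o(1)$, whence $D\tau=o(1)$. The formula follows for $f=\tau Y^j$, and these polynomials span $W_{L_n}[Y]$ over $\Zp$.
\end{proof}

\begin{prop}\label{taylor}
For $0\le i<k$ we have $\partial_ig=\partial^ig/i!+o(1)$.
\end{prop}

\begin{proof}
Let $i\ge2$ and assume the assertion for all smaller indices. We put $D:=\partial_i-\partial^i/i!$. Comparing Lemma \ref{coefficients}(a) with the Leibniz rule for $\partial^i$ we find $D(gh)=gDh+hDg+o(1)$. Lemma \ref{derivations}, applied to $D$ and to $\partial$, gives
\[
Dg=a_n\partial g+o(1),\qquad a_n:=D\varpi_n/\partial\varpi_n,
\]
where $a_n$ is bounded by Lemma \ref{coefficients}(d). We have to show that $a_n\to0$.

Let $c_{\gamma,n}$ be a point of $\oo_{L_n}$ nearest to $c_\gamma$. We claim that
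\[
c_{\gamma,n}=c_\gamma+o(1)\quad\text{and}\quad\partial c_{\gamma,n}=o(1).
\]
Indeed, given $\epsilon>0$, there is a finite set $Y\subseteq\oo_{K_\infty}$ such that each $c_\gamma$ is within $\epsilon$ of some $y\in Y$. For large $n$ we have $Y\subseteq L_n$, and then $c_{\gamma,n}$ is within $\epsilon$ of both $c_\gamma$ and $y$. The claim follows from Lemma \ref{coefficients}(e) and the boundedness of $\partial$.

Hence $\partial$ commutes with multiplication by $c_{\gamma,n}$ up to $o(1)$. Iterating Lemma \ref{coefficients}(b) for $\partial$ we get $\partial^i(\gamma g)=c_\gamma^i\gamma(\partial^ig)+o(1)$, and therefore $D(\gamma g)=c_\gamma^i\gamma(Dg)+o(1)$. For $g=\varpi_n$ this reads
\[
a_nc_\gamma\gamma(\partial\varpi_n)=c_\gamma^i\gamma(a_n)\gamma(\partial\varpi_n)+o(1).
\]
Consequently $y_n:=a_nw^{i-1}\in\Cp(i-1)$ satisfies $\gamma y_n-y_n=o(1)$ for $\gamma\in G_K$.

By Tate's theorem \cite[Sec.~3.3]{Tate67} we have $H^0(K,\Cp(j))=H^1(K,\Cp(j))=0$ for $j\ne0$. So the coboundary map is a continuous bijection from $\Cp(i-1)$ onto the Banach space of continuous $1$-cocycles. By the open mapping theorem $y_n\to0$.
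\end{proof}

The next result is modelled on the bijectivity of the invariant derivation on the kernel of the operator $\psi$ in the cyclotomic theory of Coleman and Perrin-Riou.

\begin{prop}\label{leading}
For every bounded sequence $y_n\in X_n$ there are $z_n\in X_n$ such that $z_n-y_nw^{k-1}\to0$ in $(B_k)_E$.
\end{prop}

\begin{proof}
Let $g\in\oo_{L_n}\setminus p\oo_{L_n}$ have trace zero to $L_n'$. By Lemmas \ref{poincare}, \ref{derivations} and \ref{coefficients}(d) we have $p^{-1}<|g|\le C'|\partial g|+o(1)$ with a constant $C'$. Hence there is $c>0$ such that, for almost all $n$, $|\partial g|\ge c|g|$ for all $g\in L_n$ of trace zero. In particular,
\[
\|\partial z\|\ge c\|z\|\quad\text{for all }z\in X_n.
\]

Let $\pi_n:=p^{-1}\sum_{i=0}^{p-1}\zeta^{-i}\sigma_n^i$ be the projector onto $X_n$ and let $\tilde\partial:=\pi_n\partial\colon X_n\to X_n$. By Lemma \ref{coefficients}(b) and (\ref{cgamma}) the operator $\partial$ commutes with $\sigma_n$ up to $o(1)$. So the operator norm of $\tilde\partial-\partial$ on $X_n$ tends to zero, and $\|\tilde\partial z\|\ge c\|z\|$ for almost all $n$. Since $X_n$ has finite dimension, $\tilde\partial$ is bijective with $\|\tilde\partial^{-1}\|\le c^{-1}$.

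Thus $g_n:=(k-1)!\,\tilde\partial^{-(k-1)}y_n\in X_n$ is a bounded sequence, and $\partial_{k-1}g_n-y_n\to0$ by Proposition \ref{taylor}. By Lemma \ref{coefficients}(c) we can take $z_n:=p^{N_n(k-1)}g_n$.
\end{proof}

\section{Density and the exponential map}\label{sec density}

\subsection{The density theorem}

\begin{thm}\label{density}
Assume Hypothesis (R). Then $\sum_nX_n$ is dense in $(B_k^H)_E$ for every $k\ge1$.
\end{thm}

\begin{proof}
Let $\mathcal X$ be the closure of $\sum_nX_n$. We first show that $\mathcal X$ contains $(\Khat)_E\,w^{k-1}$. For $b\in(\Khat)_E$ let $d(b)$ be the distance of $bw^{k-1}$ from $\mathcal X$. This is a bounded ultrametric seminorm. Let $C\ge0$ be minimal such that $d(b)\le C\|b\|$ for all $b$.

Let $b\in(K_\infty)_E$. For almost all $n$ we have $b\in(L_n')_E$ and hence $bu_n\in X_n$, with $u_n$ as in Lemma \ref{eigenvector}. Moreover $d(bu_n)\to0$. This is trivial for $k=1$ and is Proposition \ref{leading} for $k\ge2$. From
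\[
d(b)\le\max\{d(bu_n),\,d(b(1-u_n))\}\le\max\{d(bu_n),\,C\rho\|b\|\}
\]
we obtain $d(b)\le C\rho\|b\|$. By continuity this holds for all $b\in(\Khat)_E$. Since $\rho<1$, it follows that $C=0$.

This proves the theorem for $k=1$. For $k\ge2$, (\ref{tatesen}) gives an exact sequence of Banach spaces
\[
0\longrightarrow\Khat w^{k-1}\longrightarrow B_k^H\longrightarrow B_{k-1}^H\longrightarrow0.
\]
By the open mapping theorem and the first part, the image of $\mathcal X$ in $(B_{k-1}^H)_E$ is closed. By induction it is dense. Hence $\mathcal X=(B_k^H)_E$.
\end{proof}

\begin{remark}
In the cyclotomic tower over $\Qp$ the steps of degree $p$ have $\delta=1$. There the conclusion fails already for $k=1$, since Tate's normalized trace is continuous and kills every $X_n$.
\end{remark}

\subsection{A criterion for Iwasawa classes}

Let $V$ be a de Rham representation of $G_K$ with lattice $T$ and put $V':=V^*(1)$ and $T':=T^*(1)$. We choose a basis of $D_{\mathrm{dR}}(V')$ adapted to the filtration. Let $d_1,\dots,d_l$ be its members outside $\mathrm{Fil}^0$, say $d_i\in\mathrm{Fil}^{-k_i}\setminus\mathrm{Fil}^{1-k_i}$. Then
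\[
\hat t:=\bigoplus_{i=1}^lB_{k_i}d_i\subseteq(\BdR/\BdR^+)\otimes V'
\]
contains the tangent space $t(L)=\bigoplus_iLd_i$ for each finite extension $L/K$. By \cite{Colmez} it is the closure of their union. Let $E_+(V')$ be the preimage of $\hat t$ in $B_{\mathrm{cris}}^{\varphi=1}\otimes V'$, as in \cite{Fontaine}. The fundamental exact sequence gives an exact sequence of Banach representations
\[
0\longrightarrow V'\longrightarrow E_+(V')\longrightarrow\hat t\longrightarrow0.
\]
Dividing by $T'$ we obtain a connecting homomorphism
\[
\Exp\colon\hat t^{\,H}=\bigoplus_{i=1}^lB_{k_i}^Hd_i\longrightarrow H^1(K_\infty,V'/T').
\]
On $t(L)$, for $L\subseteq K_\infty$, it is induced by the Bloch--Kato exponential $\exp\colon t(L)\to H^1(L,V')$.

\begin{prop}\label{image}
Assume Hypothesis (R). Then $\mathrm{im}(\Exp)\otimes_\Zp R$ is the sum of the groups $\Exp(X_nd_i)$ for $n\ge1$ and $1\le i\le l$.
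\end{prop}

\begin{proof}
By Theorem \ref{density} it suffices to show that the kernel of $\Exp$ is open. Let $\Lambda$ be a $G_K$-stable open lattice in $E_+(V')$, scaled so that $\Lambda\cap V'\subseteq T'$. Its image in $\hat t$ is open. If $y\in\hat t^{\,H}$ has a lift $\tilde y\in\Lambda$, then $\gamma\tilde y-\tilde y\in T'$ for all $\gamma\in H$, so that $\Exp(y)=0$.
\end{proof}

Let $V_0'\subseteq V'$ be the orthogonal complement of $V^+$. It is the smallest subrepresentation such that $V'/V_0'$ has Hodge--Tate weights $\le0$. Put $T_0':=T'\cap V_0'$. We will use the following result of Ponsinet \cite{Po1} (it is the isomorphism stated after Theorem 2 in the introduction of loc.\ cit.): if $\Khat$ is perfectoid, then the natural map
\[
H^1(K_\infty,E_+(V')/T')\longrightarrow H^1\bigl(K_\infty,(V'/V_0')/(T'/T_0')\bigr)
\]
is an isomorphism. Comparing the kernels of the maps from $H^1(K_\infty,V'/T')$ to these two groups we obtain
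\begin{equation}\label{ponsinet}
\mathrm{im}(\Exp)=\mathrm{im}\bigl(H^1(K_\infty,V_0'/T_0')\to H^1(K_\infty,V'/T')\bigr).
\end{equation}

\begin{prop}\label{criterion}
Assume Hypothesis (R) and let $x\in\HIw(K_\infty,T)$. Suppose that for each $n$ there is a non-trivial character $\nu_n$ of $\langle\sigma_n\rangle$ such that
\[
\sum_{i=0}^{p-1}\nu_n(\sigma_n)^i\sigma_n^ix_{L_n}\in H^1_g(L_n,V)\otimes_\Qp\Qpbar.
\]
Then $x$ lies in the image of $\HIw(K_\infty,T^+)$.
\end{prop}

\begin{proof}
Replacing $\sigma_n$ by a power, which does not affect (R), we may assume that $\nu_n(\sigma_n)=\zeta$. Let $y\in\exp(X_nd_j)\subseteq H^1(L_n,V')_E$, so that $\sigma_ny=\zeta y$. By \cite[Prop.~3.8]{BK} the image of $\exp$ is orthogonal to $H^1_g(L_n,V)$ under the local Tate pairing. Since the pairing is Galois invariant,
\[
0=\Bigl\langle\sum_{i=0}^{p-1}\zeta^i\sigma_n^ix_{L_n},\,y\Bigr\rangle=\sum_{i=0}^{p-1}\zeta^i\langle x_{L_n},\sigma_n^{-i}y\rangle=p\,\langle x_{L_n},y\rangle.
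\]

Local duality identifies $\HIw(K_\infty,T)$ with the Pontryagin dual of $H^1(K_\infty,V'/T')$. We have just seen that the $R$-linear extension of the character $x$ kills each $\Exp(X_nd_j)$. By Proposition \ref{image} and (\ref{ponsinet}), $x$ kills the image of $H^1(K_\infty,V_0'/T_0')$. The dual of the latter group is $\HIw(K_\infty,T/T^+)$. So $x$ maps to zero in $\HIw(K_\infty,T/T^+)$, and the long exact cohomology sequence concludes the proof.
\end{proof}

\section{Computation of differents}\label{sec diff}

In this section $I$ denotes the inertia subgroup of $\Gal(K_\infty/K)$ and $e:=e_K$. For a finite Galois extension $L/K$ with group $\mathcal G$, we recall that the upper index $u$ corresponds to the lower index $\int_0^u[\mathcal G^0:\mathcal G^y]\,dy$.

\subsection{The abelian case}

Let $\Gamma=\Gal(K_\infty/K)\cong\Z_p^d$, written additively, and let $r\ge2$ be the rank of $I$. For an integer $j\ge0$ the ramification group $\Gamma^j$ is the image of $U_K^j$ under the reciprocity map. It is open in $I$, and $\Gamma^{j+e}=p\Gamma^j$ for $j>e/(p-1)$.

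Let $\chi$ be a finite order character with $a(\chi)=a+1\ge2$. Then $\chi|_{\Gamma^a}$ has order $p$. We choose an open subgroup $\Delta\subseteq p^a\Gamma\cap\ker\chi$ with $\Delta\cap I\subseteq\Gamma^{a+1}$. Let $L_\chi'$ and $L_\chi$ be the fixed fields of $\Delta+\Gamma^a$ and $\Delta+(\Gamma^a\cap\ker\chi)$, and let $\sigma_\chi$ generate the group $\Gal(L_\chi/L_\chi')$ of order $p$.

\begin{lemma}\label{abelian steps}
For $a(\chi)\to\infty$ we have
\[
\frac{1-p^{-1}}e\le\delta(\sigma_\chi)\le\frac{1-p^{-1}}{1-p^{-r}}+o(1).
\]
\end{lemma}

\begin{proof}
The inertia group of $L_\chi/K$ is $I/(\Gamma^a\cap\ker\chi)$. So $e_{L_\chi}=ep[I:\Gamma^a]$, and $\sigma_\chi$ has upper break $a$ and lower break $t=\sum_{j=1}^a[I:\Gamma^j]$. By (\ref{break}),
\[
\delta(\sigma_\chi)=\frac{1-p^{-1}}e\left(\frac1{[I:\Gamma^a]}+\sum_{j=1}^a\frac1{[\Gamma^j:\Gamma^a]}\right).
\]
The term with $j=a$ gives the lower bound. The first term in the bracket and the terms with $j\le e/(p-1)$ tend to zero. For $e/(p-1)<j\le a-ie$ we have $[\Gamma^j:\Gamma^a]\ge p^{ir}$. Hence the remaining terms have sum at most $e\sum_{i\ge0}p^{-ir}$.
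\end{proof}

\subsection{The case of a $p$-adic Lie group}

\begin{lemma}\label{bicyclic}
Let $L/L_0$ be a totally ramified Galois extension of $p$-adic fields with group $\mathcal G\cong(\Z/p\Z)^2$. Then there is $\sigma\ne1$ in $\mathcal G$ with $\delta(\sigma)\le1/p+(p-1)/e_L$.
\end{lemma}

\begin{proof}
Let $t$ be the smallest lower break of $\mathcal G$. It is also the smallest upper break. We choose a subgroup $\mathcal G'$ of order p containing $\mathcal G_{t+1}$ and an element $\sigma\notin\mathcal G'$. Then $\sigma$ has lower break $t$. The extension $L^{\mathcal G'}/L_0$ is cyclic of degree $p$ and also has break $t$. By the usual bound for such extensions (see \cite[Ch.~IV, \S2]{Serre}) we get $(p-1)t\le pe_{L_0}=e_L/p$. Now we apply (\ref{break}).
\end{proof}

\begin{lemma}\label{lie steps}
Let $G$ and $K_n$ be as in Theorem \ref{thm lie}. For all large $n$ there are elements $\sigma_n\in\Gal(K_n/K_{n-1})$ of order $p$ such that the pairs $(K_n,\sigma_n)$ satisfy Hypothesis (R).
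\end{lemma}

\begin{proof}
Let $r=\dim I\ge2$ and $I_n:=I\cap G_n$. For large $n$ the group $I_n$ is uniform with $I_{n+1}=I_n^p$, so $I_{n-1}/I_n\cong(\Z/p\Z)^r$. This is the inertia group of $K_n/K_{n-1}$. By Lemma \ref{bicyclic} it contains an element $\sigma_n\neq1$ with $\delta(\sigma_n)\le1/p+o(1)$. The fixed field of $\sigma_n$ contains $K_{n-1}$, so it remains to bound $\delta(\sigma_n)$ from below.

By Sen's theorem \cite{Sen} there is a constant $c$ such that
\[
G^{ne+c}\subseteq I_n\subseteq G^{ne-c}\quad\text{for all large }n.
\]
Thus $\sigma_n$ lies in the image of $G^{u}$ for $u:=(n-1)e-c$. Moreover $G^{u-1}\subseteq I_{n-j}$ for some $j\ge1$ independent of $n$. Integrating over $[u-1,u]$ we see that the lower break of $\sigma_n$ is at least $[I:I_{n-j}]=p^{-jr}e_{K_n}/e$. By (\ref{break}) we obtain $\delta(\sigma_n)\ge p^{-jr}/e$.
\end{proof}

\section{Computation of root numbers}\label{sec root}

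We return to the anticyclotomic setting. Let $\omega$ be the quadratic character of $F^\times$ attached to $K/F$, and fix a non-trivial additive character $\e$ of $K$ which is trivial on $F$. For a smooth character $\kappa$ of $K^\times$ with $\kappa|_{F^\times}=\omega$ we put
\[
\varepsilon(\kappa):=\varepsilon(1/2,\kappa,\e)\in\{\pm1\}.
\]
The Weil--Deligne representation of $\psi$, normalized to be unitary, is such a character. We call it $\mu$ and define
\[
\Xi^\pm:=\{\chi\mid\varepsilon(\mu\chi)=\pm1\}.
\]
Another choice of $\e$, or the use of the completed constants of \cite{BKNO}, can only interchange the two sets. The following lemma is a consequence of standard formulas.

\begin{lemma}\label{root numbers}
Assume that $p$ is odd or that $K/F$ is unramified. For each sign there are finite order characters $\chi$ of $\Gamma$ of arbitrarily large conductor such that $\chi\eta\in\Xi^\pm$ for all finite order characters $\eta$ of $\Gamma$ with $a(\eta)<a(\chi)$.
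\end{lemma}

\begin{proof}
For large $a$ the image of $U_K^a$ in $K^\times/F^\times$ is torsion-free. Hence
\begin{equation}\label{graded}
\Gamma^a/\Gamma^{a+1}\cong U_K^a/U_K^{a+1}(U_K^a\cap F^\times).
\end{equation}
We only consider such $a$ and assume in addition that $a\ge a(\mu)$.

Let $K/F$ be unramified. Then the group (\ref{graded}) is non-trivial, so every large integer is the conductor exponent of some $\chi$. By \cite[Prop.~3.1]{GGP} the sign $(-1)^{a(\kappa)}\varepsilon(\kappa)$ does not depend on $\kappa$. Since $a(\mu\chi\eta)=a(\chi)$, the assertion follows.

Now let $K/F$ be ramified and $p$ odd. We take $a=2m-1$. Then (\ref{graded}) is the full group $U_K^a/U_K^{a+1}$. Let $a(\chi)=2m$ and $\kappa:=\mu\chi$. We choose $c\in K^\times$ with $\kappa(1+y)=\e(cy)$ for all $y\in\p_K^m$. The formula of Lamprecht and Tate for even conductors \cite{Tate77} gives
\[
\varepsilon(\kappa)=\kappa(c)^{-1}\e(c).
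\]
Conjugation over $F$ inverts both $\kappa$ and $\e$, so the conjugate $\bar c$ is admissible as well. The admissible elements form a coset of a fractional ideal. We may therefore replace $c$ by $(c+\bar c)/2\in F^\times$ and obtain $\varepsilon(\kappa)=\omega(c)$.

Since $\omega$ is tamely ramified, $\omega(c)$ depends only on $c$ modulo $U_F^1$. This class is determined by $\kappa|_{U_K^a}=\chi|_{U_K^a}$, and so it does not change if $\chi$ is replaced by $\chi\eta$. Finally, let $b\in\oo_F^\times$ satisfy $\omega(b)=-1$. The character $1+y\mapsto\e(bcy)$ of (\ref{graded}) extends to a finite order character $\chi'$ of $\Gamma$ of conductor exponent $2m$, and $\varepsilon(\mu\chi')=-\varepsilon(\mu\chi)$. So both signs occur.
\end{proof}

\section{Proof of the main results}\label{sec proofs}

\begin{proof}[{\bf Proof of Theorem \ref{thm abelian}}]
We choose characters $\chi_n$ as in the statement with $a(\chi_n)\to\infty$ and put $L_n:=L_{\chi_n}$ and $\sigma_n:=\sigma_{\chi_n}$. Each open subgroup of $\Gamma$ contains $\Gal(K_\infty/L_n')$ for almost all $n$. Since $r\ge2$, Lemma \ref{abelian steps} shows that Hypothesis (R) holds after omitting finitely many $n$.

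Let $\nu_n$ be the restriction of $\chi_n$ to $\langle\sigma_n\rangle$. It is non-trivial. By the orthogonality relations,
\[
[L_n':K]\sum_{i=0}^{p-1}\nu_n(\sigma_n)^i\sigma_n^ix_{L_n}=\sum_\eta x_{\chi_n\eta},
\]
where $\eta$ runs through the characters of $\Gal(L_n'/K)$. These satisfy $a(\eta)<a(\chi_n)$, so the right hand side lies in $H^1_g(L_n,V)\otimes\Qpbar$. The result follows from Proposition \ref{criterion}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm rubin}}]
The inertia subgroup of $\Gamma$ has index at most $2$, so its rank is $[F:\Qp]\ge2$. Let $T=\oo(\psi)$ and $x\in M^\pm$. Since $H^1_f\subseteq H^1_g$, Lemma \ref{root numbers} and Theorem \ref{thm abelian} show that $x$ comes from $\HIw(K_\infty,T^+)$. It remains to see that $V^+=0$.

The space $V^+$ is stable under $\oo$, hence it is $0$ or $V$. Suppose that $V^+=V$. Then the conjugate $V^c$ of $V$ over $F$ also has Hodge--Tate weights $\ge1$, so all weights of $V\otimes_\oo V^c$ are $\ge2$. But by self-duality $G_K$ acts on $V\otimes_\oo V^c$ through the cyclotomic character, a contradiction.
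\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm lie}}]
We take the pairs $(K_n,\sigma_n)$ of Lemma \ref{lie steps} for those $n$ for which the assumption holds. Hypothesis (R) is inherited by this infinite subsequence. Since $\sigma_n$ fixes $x_{K_n}$ modulo $H^1_g(K_n,V)$, the condition of Proposition \ref{criterion} is satisfied for any non-trivial $\nu_n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm geom}}]
We use the pairs $(K_n,\sigma_n)$ of Lemma \ref{lie steps}, with $n$ even for the sign $+$ and $n$ odd for the sign $-$. We apply Proposition \ref{image} with $T'=T_pA$. We have $X_n\subseteq((\sigma_n-1)K_n)_E$, and $R$ is free over $\Zp$. Hence $\mathrm{im}(\Exp)$ is the sum of the groups $(\sigma_n-1)\Exp(t(K_n))$ for these $n$.

By \cite[Example 3.11]{BK} the group $\Exp(t(K_m))$ is the image of $A(K_m)\otimes\Qp/\Zp$ under the Kummer map, for every $m$. The Kummer map is injective on $A(K_\infty)\otimes\Qp/\Zp$. It follows that this group is generated by the elements $(\sigma_n-1)P\otimes p^{-j}$ with $P\in A(K_n)$, $j\ge1$ and $n$ of the chosen parity.

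The point $Q=(\sigma_n-1)P$ has trace zero to $K_{n-1}$. So $\Tr_{K_n/K_{m+1}}Q=0$ for all $m\le n-2$. By the parity of $n$ no condition is imposed for $m=n-1$. Therefore $Q\in A^\pm(K_n)$.
\end{proof}

\end{document}
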